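\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\eps}{\varepsilon}
\newcommand{\TT}{\mathcal T}
\newcommand{\FF}{\mathcal F}
\newcommand{\rd}[1]{[\![#1]\!]}
\DeclareMathOperator{\RT}{RT}
\DeclareMathOperator{\In}{in}
\DeclareMathOperator{\Out}{out}

\title{Avoiding fractional powers and finitely many factors\\ is undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\beta$ be a rational number with $1<\beta\le\frac{19}{18}$. We prove that no algorithm decides whether some infinite $\beta^+$-free word avoids a given finite set of factors, or whether there are polynomially or exponentially many such words. We also show that the least critical exponent under such a constraint can be transcendental, and that it can be attained by uncomputable words only.
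\end{abstract}

\section{Introduction}\label{sec:intro}

The problem of avoiding repetitions in words goes back to \citet{Thue06}, and its fractional version to \citet{Dejean72}. A word of length $\ell$ with period $q$ is a repetition of \emph{exponent} $\ell/q$. For example, \texttt{onion} is a repetition of exponent $\frac53$. A word is \emph{$\beta$-free} if all its repetitions have exponent less than $\beta$, and \emph{$\beta^+$-free} if they all have exponent at most $\beta$. The supremum of these exponents is its \emph{critical exponent}. By Dejean's theorem, whose proof was completed by \citet{Carpi07}, \citet{CR11} and \citet{Rao11}, the least critical exponent of an infinite word over $s\ge5$ letters is $\frac{s}{s-1}$.

Many papers ask what happens when the words must obey a further local constraint. \citet{DOO24} and \citet{DMO26} bound the number of distinct palindromes in binary and ternary words. Once the permitted palindromes are chosen, this amounts to forbidding finitely many factors. So their results are instances of a general question:
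\begin{quote}
Given a finite set $\FF$ of words and an exponent $\beta$, is there an infinite $\beta^+$-free word with no factor in $\FF$? If so, is the number of finite words of this kind polynomial or exponential in the length?
\end{quote}
\citet{DMO26} settle each of their instances in one of three ways. The finite cases are done by backtracking, the exponential cases by applying a morphism to an exponential set of words, and the polynomial cases by reducing to a single morphic word. These methods have been so successful that one might hope to turn them into an algorithm.

We show that no such algorithm exists. It is enough to forbid factors of length two, that is, to consider walks on a digraph. Fix a rational $\beta$ with $1<\beta\le\frac{19}{18}$. From any Turing machine we compute a digraph whose walks behave as in Table~\ref{tab}.

\begin{table}[ht]
\centering
\begin{tabular}{l|l|l}
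the machine & number of $\beta^+$-free walks & infinite $\beta^+$-free walk\\ \hline
rejects & finite & no\\
runs forever & polynomial & yes\\
accepts & exponential & yes
\end{tabular}
\caption{The three cases of Theorem~\ref{thm:main}.}\label{tab}
\end{table}

The same construction gives digraphs on which the least critical exponent of an infinite walk is attained, but by no computable walk, and so by no morphic one. This exponent can be transcendental, and the number of walks that respect it can be polynomial or strictly between polynomial and exponential. \citet{BO23} list four known situations for words under avoidance constraints and ask whether any other is possible. In each of the four, the growth is exponential or polynomial, or the recurrent words have the factor sets of morphic words. Our example of intermediate growth fits none of them. Finally, the existence problem stays undecidable over a fixed alphabet, for instance with $80$ letters and $\beta=\frac{19}{18}$. It is undecidable over two letters if only long repetitions are forbidden, as in \citet{IOS05}.

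Earlier work on the general question gave positive results. \citet{Currie91} and \citet{Harju11} determined the undirected graphs that have an infinite square-free walk, and \citet{BO23} discuss the least critical exponent of walks on several small graphs. \citet{MS13} studied the shortest repetition-free words accepted by an automaton. Intermediate growth was found by \citet{CR16} for a pattern with reversal.

Our results are one-dimensional counterparts of the undecidability of the domino problem \citep{Berger66} and of tile sets with only uncomputable tilings \citep{Myers74}. We take the overall plan from the fixed-point tile sets of \citet{DRS12}: each object simulates a larger object of the same kind, and the recursion is closed as in Kleene's recursion theorem. The new part is the simulation itself. A walk on a digraph remembers only its current vertex, and a bound on exponents can only force factors to differ. We show that such a bound can nevertheless force large amounts of data to be copied exactly. One ingredient, a cycle whose exit is determined by its entrance, resembles the gadget used for the directed Hamiltonian circuit problem by \citet{HU79}.

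Section~\ref{sec:pre} contains the definitions and the statement of our main tool, Theorem~\ref{thm:tower}. We use it in Section~\ref{sec:main} to establish Table~\ref{tab}, and in Section~\ref{sec:nonmorphic} to obtain the examples without morphic words. The proof of Theorem~\ref{thm:tower} is the technical part of the paper and occupies Sections~\ref{sec:programs} and~\ref{sec:tower}. Section~\ref{sec:fixed} deals with fixed alphabets. No proof relies on a computer check.

\section{Preliminaries}\label{sec:pre}

Infinite words are infinite to the right. A word $x=x_0x_1\cdots$ has a \emph{repetition} with \emph{period} $q\ge1$ and \emph{excess} $e\ge1$ at position $i$ if
\[
x_i\cdots x_{i+e-1}=x_{i+q}\cdots x_{i+q+e-1}.
\]
These two occurrences are the \emph{copies} of the repetition, and its exponent is $1+e/q$. The period need not be minimal.

Digraphs are finite and may have loops. A \emph{walk} on a digraph $G$ is a word over the vertices of $G$ in which every factor of length two is an arc. Its length is its number of letters. The \emph{repetition threshold} $\RT(G)$ is the infimum of the critical exponents of the infinite walks on $G$.

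A real number $\beta$ is \emph{log-space computable} if some Turing machine, given $N$ in unary, outputs an integer within $1$ of $2^N\beta$ using $O(\log N)$ work space. Rational numbers have this property, and so does the transcendental Liouville number $1+\sum_{j\ge3}2^{-j!}$. For the rest of the paper we fix a log-space computable number
\[
\beta=1+\eps,\qquad 0<\eps\le\tfrac1{18}.
\]

We need some room on both sides of the inequality $e\le\eps q$ that defines $\beta^+$-freeness. A word is \emph{safe} if all its repetitions satisfy $e\le\eps q-2$, and \emph{loose} if they all satisfy $e\le\eps q+3$. Thus
\[
\text{safe}\ \Longrightarrow\ \beta\text{-free}\ \Longrightarrow\ \beta^+\text{-free}\ \Longrightarrow\ \text{loose}.
\]
Our lower bounds are for safe walks and our upper bounds are for loose walks, so the results hold for $\beta$-free and $\beta^+$-free walks alike. By K\H{o}nig's lemma, a digraph with infinitely many finite safe (resp.\ loose) walks has an infinite one. For real $N$, we let $F_G(N)$ be the number of loose walks on $G$ whose length lies in $[2,N]$.

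Put $m_n=\lfloor(3/2)^n\rfloor$. Our main tool takes two inputs.
\begin{itemize}
\item A set $\TT\subseteq\{\texttt0,\texttt1\}^*$ that is decidable in linear space.
\item For each binary word $w$ of length $n$, a digraph $J_w$ on $\{0,\dots,2^{m_n}-1\}$ of one of three types: \emph{empty} (no arcs), \emph{complete} (all arcs), or \emph{acyclic} (an arc $ab$ exactly when $a<b$). The type must be computable from $w$ in linear space.
\end{itemize}

\begin{theorem}\label{thm:tower}
Given these inputs, there are constants $n_0$ and $C$, integers $L_n$ with $2^{m_n+n^2}\le L_n\le2^{m_n+12n^2}$, and digraphs $G_w$ computable from $w$, such that the following holds whenever $n=|w|\ge n_0$. Let $H_w$ be the disjoint union of $J_w$ and of the digraphs $G_{wi}$ with $i\in\{\normalfont\texttt0,\texttt1\}$ and $wi\in\TT$.
\begin{enumerate}[label=\normalfont(\alph*)]
\item\label{t:safe} $G_w$ has a safe walk of length $3$. For every $r\ge3$, it has at least as many safe walks of length $(r-2)L_n$ as $H_w$ has of length $r$.
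\item\label{t:decode} From $w$ and an infinite loose walk $\mathbf x$ on $G_w$, one can compute an infinite loose walk $\mathbf x'$ on $H_w$. Whenever $\mathbf x'$ has a repetition with period $q$ and excess $e\ge3$, the walk $\mathbf x$ has one with period $qL_n$ and excess $(e-2)L_n$.
\item\label{t:sharp} Every infinite loose walk on $G_w$ has a repetition with period $q\ge n$ and excess $e\ge\eps q-4$.
\item\label{t:count} $F_{G_w}(N)\le L_n^C\bigl(1+F_{H_w}(2N/L_n)\bigr)$ for all $N$.
\end{enumerate}
\end{theorem}

We may increase $n_0$, so we assume that for all $n\ge n_0$ we have
\begin{equation}\label{eq:large}
L_n\ge6,\qquad L_{n+1}\le(L_n/2)^2,\qquad L_n\ge2(m_n+1)2^{m_n},\qquad 2^{m_n}\ge2\lceil3/\eps\rceil+2.
\end{equation}
A word $w'$ is a \emph{descendant} of $w$ if $w$ is a prefix of $w'$ and every prefix of $w'$ longer than $w$ is in $\TT$. In particular, $w$ is its own descendant. A \emph{branch} from $w$ is an infinite word whose prefixes of length at least $|w|$ are all descendants of $w$.

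We write $M_1,M_2,\dots$ for the one-tape Turing machines with a binary tape alphabet, where $M_j$ is described by the binary expansion of $j$. They are started on a blank tape, and they accept, reject, or run forever. The first $s$ steps of $M_j$ can be simulated in space $O(j+s)$.

\section{Finite, polynomial, and exponential cases}\label{sec:main}

We begin with two consequences of Theorem~\ref{thm:tower}. In both of them, $|w|\ge n_0$.

\begin{lemma}\label{lem:branch}\
\begin{enumerate}[label=\normalfont(\alph*)]
\item If there is a branch from $w$, then $G_w$ has an infinite safe walk.
\item Suppose that $J_{w'}$ is complete for no descendant $w'$ of $w$, and let $\mathbf x$ be an infinite loose walk on $G_w$. Then a branch from $w$ can be computed from $\mathbf x$, and the critical exponent of $\mathbf x$ is at least $\beta$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Take a descendant $w'$ of length $|w|+j$ and a safe walk of length $3$ on $G_{w'}$. Since $(r-2)L_n\ge2r$ for $r\ge3$, applying Theorem~\ref{thm:tower}\ref{t:safe} $j$ times gives a safe walk on $G_w$ of length at least $3\cdot2^j$. This holds for every $j$.

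(b) The digraph $J_w$ has no infinite walk. So the walk $\mathbf x'$ of Theorem~\ref{thm:tower}\ref{t:decode} lies on some $G_{wi}$ with $wi\in\TT$, and its first vertex reveals $i$. Iterating, we compute a branch from $w$, along with an infinite loose walk for each of its prefixes.

By Theorem~\ref{thm:tower}\ref{t:sharp}, the walk for the prefix of length $n$ has a repetition with $(e-3)/q\ge\eps-7/n$. For large $n$ this forces $e\ge3$. Replacing $(q,e)$ by $(qL,(e-2)L)$ with $L\ge3$ does not decrease $(e-3)/q$. Hence $\mathbf x$ has a repetition of exponent at least $\beta-7/n$ for all large $n$.
\end{proof}

\begin{lemma}\label{lem:count}
Let $N\ge2$, and let $\mu$ be the maximum of $F_{J_{w'}}(2N/L_{|w'|})$ over the descendants $w'$ of $w$. Then
\[
F_{G_w}(N)\le(1+\mu)\bigl(L_{|w|}N^2\bigr)^{C+1}.
\]
\end{lemma}

\begin{proof}
Put $N_{|w|}=N$ and $N_{n+1}=2N_n/L_n$. Let $\varphi_n=1+\mu+\max F_{G_{w'}}(N_n)$, where $w'$ ranges over the descendants of $w$ of length $n$, and an empty maximum is $0$. Theorem~\ref{thm:tower}\ref{t:count} gives
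\[
\varphi_n\le3L_n^C\varphi_{n+1}\le L_n^{C+1}\varphi_{n+1}.
\]
Let $\ell$ be the first index with $N_\ell<2$, so that $\varphi_\ell=1+\mu$. We have $\prod_{n=|w|}^{\ell-2}(L_n/2)=N/N_{\ell-1}\le N$. By~\eqref{eq:large}, it follows that $\prod_{n=|w|}^{\ell-1}L_n\le L_{|w|}N^2$, which gives the bound.
\end{proof}

\begin{theorem}\label{thm:main}
From $j$ one can compute a digraph $G$ with the following properties.
\begin{enumerate}[label=\normalfont(\alph*)]
\item If $M_j$ rejects, then $G$ has only finitely many loose walks.
\item If $M_j$ runs forever, then $G$ has an infinite safe walk and polynomially many loose walks.
\item If $M_j$ accepts, then $G$ has exponentially many safe walks.
\end{enumerate}
Thus it is undecidable whether a digraph has an infinite $\beta^+$-free walk. Among the digraphs that have one, no algorithm distinguishes polynomial from exponential growth.
\end{theorem}

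\begin{proof}
Let $\TT$ be the set of words $\texttt0^j\texttt1^s$ with $j,s\ge1$ such that $M_j$ does not halt within $s$ steps. Let $J_w$ be complete if $w=\texttt0^j\texttt1^s$ and $M_j$ accepts within $s+1$ steps, and empty otherwise. We apply Theorem~\ref{thm:tower} to these inputs. Given $j$, we output $G=G_w$ for $w=\texttt0^j\texttt1^{n_0}$.

(a) There is no branch from $w$, and $J_{w'}$ is empty for every descendant $w'$. By Lemma~\ref{lem:branch}(b), there is no infinite loose walk on $G$.

(b) The word $\texttt0^j\texttt1^\omega$ is a branch from $w$, and again every $J_{w'}$ is empty. Apply Lemma~\ref{lem:branch}(a), and Lemma~\ref{lem:count} with $\mu=0$.

(c) Let $s\ge n_0$ be least such that $M_j$ accepts within $s+1$ steps. Then $w'=\texttt0^j\texttt1^s$ is a descendant of $w$, and $J_{w'}$ is complete. By Dejean's theorem, there is an infinite word over $\lceil3/\eps\rceil+1$ letters whose repetitions satisfy $e\le\eps q/3$. It is safe, since $e+2\le3e$. It stays safe if we provide two versions of each letter and choose one freely at each position. By~\eqref{eq:large}, $J_{w'}$ therefore has at least $2^r$ safe walks of length $r$, for every $r$. Applying Theorem~\ref{thm:tower}\ref{t:safe} finitely many times gives at least $2^r$ safe walks on $G$ of a common length $O(r)$.
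\end{proof}

For rational $\beta$, a backtracking search halts exactly when there is no infinite $\beta^+$-free walk. So the existence problem is $\Pi^0_1$-complete.

\section{Cases without morphic words}\label{sec:nonmorphic}

Morphic words are computable, so the thresholds in the next theorem are not attained by morphic words. Recall that $\beta$ may be transcendental.

\begin{theorem}\label{thm:nonmorphic}
There is a digraph $G$ with $\RT(G)=\beta$ that has an infinite $\beta$-free walk, but no computable infinite $\beta^+$-free walk. Moreover, if $f(N)$ is the number of $\beta^+$-free walks on $G$ of length at most $N$, then we can require either of the following.
\begin{enumerate}[label=\normalfont(\alph*)]
\item $f(N)$ is bounded by a polynomial.
\item $2^{N^{1/9}}\le f(N)\le2^{2\sqrt N}$ for all large $N$.
\end{enumerate}
\end{theorem}

\begin{proof}
We use Kleene's tree. A word $w$ is in $\TT$ if, for every $j\le|w|$ such that $M_j$ halts within $|w|$ steps, the $j$-th letter of $w$ is \texttt1 exactly when $M_j$ accepts. Let $\mathbf b$ be the infinite word whose $j$-th letter is \texttt1 exactly when $M_j$ accepts. All prefixes of $\mathbf b$ are in $\TT$. We take every $J_w$ to be empty for (a), and acyclic for (b). Let $G=G_w$, where $w$ is the prefix of $\mathbf b$ of length $n_0$.

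By Lemma~\ref{lem:branch}, $G$ has an infinite safe walk, and every infinite $\beta^+$-free walk on $G$ has critical exponent $\beta$. Thus $\RT(G)=\beta$. Every such walk also computes a branch from $w$, and a branch separates the accepting machines from the rejecting ones. These two sets are recursively inseparable, so the walk is not computable. Item (a) follows from Lemma~\ref{lem:count} with $\mu=0$.

Let us prove (b). Put $K_n=2^{m_n}$. The walks on the acyclic digraph with $K_n$ vertices correspond to the subsets of its vertex set, and they have no repetitions. By~\eqref{eq:large}, the number of those of length at most $2N/L_n$ is at most
\[
\min\bigl(2^{K_n},(K_n+1)^{2N/L_n}\bigr)\le\min\bigl(2^{K_n},2^{N/K_n}\bigr)\le2^{\sqrt N}.
\]
Lemma~\ref{lem:count} now gives the upper bound.

For large $n$, at least $2^{K_n-1}$ of these walks have length at least $3$. Applying Theorem~\ref{thm:tower}\ref{t:safe} along $\mathbf b$, we get as many safe walks on $G$ of length at most $K_nL_{n_0}\cdots L_n$. Since $\sum_{i\le n}m_i\le3(m_n+1)$, this length is at most $K_n^5$ for large $n$. If $n$ is large and $K_n^5\le N<K_{n+1}^5$, then $N\le K_n^8$, and so $f(N)\ge2^{K_n-1}\ge2^{N^{1/9}}$.
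\end{proof}

\section{Programs and their digraphs}\label{sec:programs}

We prove Theorem~\ref{thm:tower} in two steps. In this section, we make the loose walks on a digraph follow the runs of a program with four registers, although a vertex has room for little more than one register. In Section~\ref{sec:tower}, we use the extra memory to simulate a larger digraph.

\subsection{Programs}

Let $m$, $k$ and $T$ be positive integers such that $4$ divides $T$ and $\eps T\ge2$. A \emph{program} has a set of \emph{states} and a set of \emph{instructions}, both contained in $\{0,\dots,2^k-1\}$. Each state has a \emph{time} in $\mathbb Z/T\mathbb Z$. Each instruction $\kappa$ has a \emph{source} state $\sigma(\kappa)$, whose time is denoted $t(\kappa)$, a \emph{target} state $\tau(\kappa)$ of time $t(\kappa)+1$, and an \emph{action}.

A \emph{value} is a binary word of length $m$, also read as an integer in $[0,2^m)$. A \emph{step} is a triple $(\kappa,u,v)$, where $u=(u_1,\dots,u_4)$ and $v=(v_1,\dots,v_4)$ are the values of the registers before and after the instruction $\kappa$. They must obey the action of $\kappa$, which is one of the following.
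\begin{itemize}
\item \textsf{wait}: $v=u$.
\item \textsf{test}$(j,b)$: $v=u$, and the $j$-th bit of $u_1u_2u_3u_4$ is $b$.
\item \textsf{shift}, allowed only if $t(\kappa)$ is even: $(v_1,v_2,v_3)=(u_2,u_3,u_4)$, and $v_4$ is arbitrary.
\end{itemize}
A \emph{run} is a word over the alphabet of steps in which consecutive letters $(\kappa,u,v)$ and $(\kappa',u',v')$ satisfy $\tau(\kappa)=\sigma(\kappa')$ and $v=u'$.

\subsection{The digraph of a program}

Throughout this section, $k$ is sufficiently large in terms of $\beta$ alone, and implied constants depend only on $\beta$. Let $\rd y$ stand for an integer in $[y-4,y-2]$. Any choice will do for now. We put
\begin{gather*}
X=2^{m+5k},\qquad Y=2^{3k},\qquad \lambda=\rd{2\eps X},\qquad \Lambda=\rd{\beta\lambda},\qquad d=\rd{\eps\beta X},\\
p=\rd{\beta^2X}+Y,\qquad z=\rd{2\eps p},\qquad \pi=p-z-8(\Lambda+2).
\end{gather*}
Then $\beta^2X\le p\le2X$. As $k\to\infty$, we have, uniformly in $m$,
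\begin{equation}\label{eq:limits}
\frac\lambda X\to2\eps,\qquad \frac\Lambda\lambda\to\beta,\qquad \frac d\lambda\to\frac\beta2,\qquad \frac\pi X\to\beta(1-17\eps-2\eps^2).
\end{equation}
The last limit is positive because $\eps\le\frac1{18}$, so $\pi\ge1$.

The digraph $G$ of the program is built from the following disjoint parts.
\begin{itemize}
\item Two directed paths $Z_0$ and $Z_1$ with $z$ vertices each, called \emph{trunks}. Their index is read modulo $2$.
\item Directed \emph{cycles} $C_{i,t}$ for $1\le i\le4$ and $t\in\mathbb Z/4\mathbb Z$. Each has $\lambda$ vertices, numbered consecutively modulo $\lambda$. The cycle $C_{i,t}$ belongs to \emph{slot} $2i-1$ if $t$ is even, and to slot $2i$ if $t$ is odd.
\item Vertices $\In(j,\kappa,y)$ and $\Out(j,\kappa,y)$, for every slot $j\in\{1,\dots,8\}$, instruction $\kappa$ and value $y$.
\item A directed path $P_\kappa$ with $\pi$ vertices, for every instruction $\kappa$.
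\end{itemize}
The vertices in the last two items are called \emph{private}. Every vertex can be named by a tag and at most three integers, using at most $m+7k$ bits in all.

We say that $\kappa$ \emph{reads} the four cycles $C_{i,t(\kappa)}$ and \emph{writes} the four cycles $C_{i,t(\kappa)+1}$. So $\kappa$ uses exactly one cycle in each slot. On such a cycle, the \emph{port} of the pair $(\kappa,y)$ is the vertex with number
\begin{equation}\label{eq:ports}
\begin{cases}
Y\bigl(2^m\tau(\kappa)+y\bigr)+2^k\kappa&\text{if $\kappa$ writes the cycle,}\\
Y\bigl(2^m\sigma(\kappa)+y\bigr)+2^k\kappa+d&\text{if $\kappa$ reads the cycle.}
\end{cases}
\end{equation}
The \emph{traversal} $W(j,\kappa,y)$ is the walk of length $\Lambda$ that starts at the port of $(\kappa,y)$ on the cycle used by $\kappa$ in slot $j$, and follows this cycle. It goes slightly more than once around.

We add the following arcs, for every instruction $\kappa$ and all values $y$ and $y'$.
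\begin{itemize}
\item From the last vertex of $Z_{t(\kappa)}$ to $\In(1,\kappa,y)$.
\item From $\In(j,\kappa,y)$ to the first vertex of $W(j,\kappa,y)$, and from the last vertex of $W(j,\kappa,y)$ to $\Out(j,\kappa,y)$.
\item From $\Out(j,\kappa,y)$ to $\In(j+1,\kappa,y')$ for $j\le7$, subject only to the following conditions. If $\kappa$ is a \textsf{shift} and $j$ is even, we require $y=y'$. If $\kappa$ is not a \textsf{shift} and $j$ is odd, we require $y=y'$. If $\kappa$ tests a bit of register $i$ and $j=2i-1$, we also require that $y$ pass the test.
\item From $\Out(8,\kappa,y)$ to the first vertex of $P_\kappa$, and from the last vertex of $P_\kappa$ to the first vertex of $Z_{t(\kappa)+1}$.
\end{itemize}

Given an instruction $\kappa$ and tuples of values $u$ and $v$, put
\[
(y_1,\dots,y_8)=\begin{cases}(u_1,v_1,u_2,v_2,u_3,v_3,u_4,v_4)&\text{if $t(\kappa)$ is even,}\\ (v_1,u_1,v_2,u_2,v_3,u_3,v_4,u_4)&\text{if $t(\kappa)$ is odd,}\end{cases}
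\]
and
\[
h(\kappa,u,v)=Z_{t(\kappa)}\ \Bigl(\prod_{j=1}^8\In(j,\kappa,y_j)\,W(j,\kappa,y_j)\,\Out(j,\kappa,y_j)\Bigr)\ P_\kappa .
\]
By the choice of arcs, this word is a walk exactly when $(\kappa,u,v)$ is a step. We then call it a \emph{round}. This defines an injective $p$-uniform morphism $h$ on the alphabet of steps, and $h$ maps runs to walks.

Three kinds of repetitions will control a loose walk. Those inside a cycle prevent it from leaving the cycle late. Those between two visits to a trunk prevent it from leaving early. Those between two traversals of a cycle force their ports to be almost opposite, and so force the value read to be the value written.

\begin{observation}\label{obs:ports}
On any cycle, the ports of two different pairs $(\kappa,y)$ are at distance at least $2^k$ in both directions.
\end{observation}

\begin{proof}
Without the term $d$, the numbers in either line of~\eqref{eq:ports} are distinct multiples of $2^k$ smaller than $2^{-k}X$. By~\eqref{eq:limits}, the writing ports and the reading ports thus lie on two short arcs of the cycle, which are at distance more than $\lambda/3$ in both directions.
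\end{proof}

\begin{lemma}\label{lem:two}
Suppose that a word contains two traversals of the same cycle, the second starting exactly $p$ positions after the first. Let $a$ and $a'$ be the numbers of their ports. Let $\delta\in[0,\lambda)$ be congruent to $a'-a$ modulo $\lambda$, and put $\eta=\delta-d$.
\begin{enumerate}[label=\normalfont(\alph*)]
\item If $|\eta|\ge Y/2$, then the word is not loose.
\item If $|\eta|\le2^{2k}$, then every repetition with one copy in each of the two traversals satisfies $e\le\eps q-2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Letter $i$ of the first traversal equals letter $i'$ of the second exactly when $\Delta=i-i'$ is congruent to $\delta$ modulo $\lambda$. The longest repetition between the two traversals with a given such $\Delta$ has period $q=p-\Delta$ and excess $e=\Lambda-|\Delta|$, provided that $|\Delta|<\Lambda$. Both $\Delta=\delta$ and $\Delta=\delta-\lambda$ qualify, since $\lambda<\Lambda$. We have $\delta=\eps\beta X+\eta+O(1)$. So for $\Delta=\delta$,
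\begin{align}
\eps q-e&=\eps p-\Lambda+(1-\eps)\delta\notag\\
&=\eps\beta X\bigl(\beta-2+(1-\eps)\bigr)+\eps Y+(1-\eps)\eta+O(1)\notag\\
&=\eps Y+(1-\eps)\eta+O(1),\label{eq:first}
\end{align}
and for $\Delta=\delta-\lambda$,
\begin{equation}\label{eq:second}
\eps q-e=\eps p+(\beta\lambda-\Lambda)-\beta\delta=\eps Y-\beta\eta+O(1).
\end{equation}
If $\eta\le-Y/2$, then~\eqref{eq:first} is less than $-3$. If $\eta\ge Y/2$, then so is~\eqref{eq:second}. This proves (a).

If $|\eta|\le2^{2k}=2^{-k}Y$, then both quantities are at least $2$. Moreover, \eqref{eq:limits} and $\beta<\frac43$ give $\delta+\lambda>\Lambda$ and $2\lambda-\delta>\Lambda$, so no other value of $\Delta$ qualifies. This proves (b).
\end{proof}

\subsection{Loose walks}

Cut a walk just before every occurrence of the first vertex of a trunk. We call the resulting factors \emph{pieces}. A piece is \emph{full} if it lies between two cuts.

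\begin{proposition}\label{prop:loose}
Every finite loose walk on $G$ has the form $x'h(\rho)x''$, where $\rho$ is a possibly empty run, $x'$ has at most one piece, and $x''$ has at most three. Every infinite loose walk has a first cut, and from there on it equals $h(\rho)$ for an infinite run $\rho$. Only $p^{O(1)}$ words occur as pieces of loose walks.
\end{proposition}

\begin{proof}
A full piece consists of a trunk, one passage through each of the slots $1,\dots,8$ in this order, and a path $P_\kappa$. The passage through slot $j$ consists of a vertex $\In(j,\kappa,y)$, a stretch of $\ell$ vertices along one cycle, and a vertex $\Out(j,\kappa',y')$. A piece that is not full has the same shape, possibly truncated at its ends.

If $\ell>\lambda$, then the stretch is a repetition with period $\lambda$ and excess $\ell-\lambda$. So in a loose walk we have $\ell\le\beta\lambda+3\le\Lambda+7$. Hence pieces have length at most $2p$, and an infinite loose walk has infinitely many cuts. A piece is determined by the first vertex and the length of each of its at most $26$ parts. Since $G$ has at most $p^2$ vertices, this proves the last statement.

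A passage as above satisfies $\ell\equiv\Lambda+a'-a\pmod\lambda$, where $a$ and $a'$ are the numbers of the ports of $(\kappa,y)$ and $(\kappa',y')$. By Observation~\ref{obs:ports} and the bound $\ell\le\Lambda+7$, either $(\kappa,y)=(\kappa',y')$ and $\ell=\Lambda$, or else $\ell\le\Lambda-2^k$. It follows that a full piece is either a round, of length $p$, or has length at most $p-2^k$.

Consider three consecutive full pieces, the first two of lengths $p_1$ and $p_2$. Two consecutive pieces among them cannot begin with the same trunk, because $z\ge2\eps p-4>\eps p+3$. So the first and the third begin with the same trunk, and $z\le\eps(p_1+p_2)+3$. Therefore
\[
p_1+p_2\ge2p-7/\eps>2p-2^k,
\]
and the first two pieces are rounds. Thus, if there are at least three full pieces, then all of them are rounds, except possibly the last one in a finite walk. If there are at most two full pieces, we take $\rho$ to be empty.

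It remains to show that two consecutive rounds $h(\kappa,u,v)$ and $h(\kappa',u',v')$ come from a run. Each cycle belongs to a single slot, so Lemma~\ref{lem:two} applies to every cycle used by both rounds. Put $t=t(\kappa)$. The arcs entering and leaving the trunks show that $t(\kappa')\equiv t\pm1\pmod4$.

Suppose that $t(\kappa')\equiv t-1\pmod4$. Then $\kappa$ reads $C_{1,t}$ and $\kappa'$ writes it. For this cycle we have $\delta=\lambda-d+O(2^{-k}X)$, and so $\eta=-2\eps^2X+O(2^{-k}X)$. This contradicts Lemma~\ref{lem:two}(a).

So $t(\kappa')\equiv t+1\pmod4$. For each $i$, the instruction $\kappa$ writes $C_{i,t+1}$ with the value $v_i$, and $\kappa'$ reads it with the value $u'_i$. By~\eqref{eq:ports},
\begin{equation}\label{eq:eta}
\eta=Y\Bigl(\bigl(2^m\sigma(\kappa')+u'_i\bigr)-\bigl(2^m\tau(\kappa)+v_i\bigr)\Bigr)+2^k(\kappa'-\kappa).
\end{equation}
The last term has absolute value less than $2^{2k}\le Y/2$. By Lemma~\ref{lem:two}(a), the coefficient of $Y$ must vanish. Hence $\sigma(\kappa')=\tau(\kappa)$ and $u'_i=v_i$, as required.
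\end{proof}

\subsection{Safe walks}

\begin{proposition}\label{prop:safe}
If $\rho$ is a safe run, then $h(\rho)$ is a safe walk.
\end{proposition}

\begin{proof}
Consider a repetition in $h(\rho)$ with period $q$ and excess $e$.

First suppose that its copies contain a private vertex. Such a vertex determines its position in a round and the instruction of that round. Since the time increases by one at each step, $q$ is a multiple of $Tp$. Let $e'$ be the number of whole rounds in the first copy, so that $e+2\le(e'+2)p$. If $e'=0$, then $e+2\le2p\le\eps Tp\le\eps q$. If $e'\ge1$, then $\rho$ has a repetition with period $q/p$ and excess $e'$. So $e'+2\le\eps q/p$, and again $e+2\le\eps q$.

Now suppose that the copies contain no private vertex. Then each copy lies inside one trunk or one traversal, and there are four cases.
\begin{itemize}
\item The copies lie in trunks. Then $q$ is a multiple of $2p$, and $e\le z\le2\eps p-2$.
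\item The copies lie in a single traversal. Then $q\ge\lambda$, and $e\le\Lambda-\lambda\le\eps\lambda-2$.
\item The copies lie in traversals of two consecutive rounds. Then the first round writes the cycle and the second one reads it. Since $\rho$ is a run, \eqref{eq:eta} gives $|\eta|\le2^{2k}$, and Lemma~\ref{lem:two}(b) applies.
\item The copies lie in traversals of two rounds that are further apart. A cycle $C_{i,t}$ is used only at times congruent to $t-1$ or $t$ modulo $4$, so the rounds are at least three apart. Then $q\ge3p-\Lambda\ge2p$, and $e\le\Lambda\le2\eps\beta X-2\le2\eps p-2$.
\end{itemize}
In every case, $e\le\eps q-2$.
\end{proof}

\section{Proof of Theorem~\ref{thm:tower}}\label{sec:tower}

In this section, machines are deterministic and have a read-only input tape and a work tape. A \emph{configuration} consists of the control state, the position of the input head, and the work tape with its head, written in a standard binary encoding. It does not include the input. A halting configuration is its own successor, and the initial configuration $c_0$ has the same encoding for all machines.

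\subsection{Programs that check arcs}

Let $D$ be the description of a machine, and let $w$ be a binary word whose length $n$ is sufficiently large in terms of $\beta$. Put
\[
m=m_n,\qquad k=2n^2+1,\qquad T=2^{n^2}.
\]
We view the contents $u_1u_2u_3u_4$ of the registers as a word $ab$ with $|a|=|b|=2m$. We define a program $\Pi(D,w)$ that runs the machine on the input $\langle D,w\rangle ab$, where $\langle D,w\rangle$ is a self-delimiting encoding of the pair.

Call a configuration \emph{small} if it has fewer than $n^2$ bits, so that it can be padded to exactly $n^2$ bits. The states are the pairs $(t,c)$ with $0\le t<T$ and $c$ small, and the time of $(t,c)$ is $t$. The instructions are as follows.
\begin{itemize}
\item Let $t<T-4$. If the input head of $c$ is on the $j$-th bit of $ab$, then two instructions \textsf{test}$(j,0)$ and \textsf{test}$(j,1)$ leave $(t,c)$. Otherwise one instruction \textsf{wait} leaves $(t,c)$. The target is $(t+1,c')$, where $c'$ is the corresponding successor of $c$. The instruction is omitted if there is no small successor.
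\item For every accepting $c$, there is a \textsf{shift} from $(T-4,c)$ to $(T-3,c_0)$.
\item There are three more instructions,
\[
(T-3,c_0)\xrightarrow{\ \textsf{wait}\ }(T-2,c_0)\xrightarrow{\ \textsf{shift}\ }(T-1,c_0)\xrightarrow{\ \textsf{wait}\ }(0,c_0).
\]
\end{itemize}
A state is numbered by its $2n^2$ bits, and an instruction by its source and one more bit.

Let $H(D,w)$ be the digraph on $\{\texttt0,\texttt1\}^{2m}$ with an arc from $a$ to $b$ if the machine accepts $\langle D,w\rangle ab$ within $T-4$ steps, using only small configurations. A \emph{block} is a run of length $T$ that starts in the state $(0,c_0)$. A block that starts with $ab$ in the registers exists exactly when $H(D,w)$ has an arc from $a$ to $b$. In that case, for every $b'\in\{\texttt0,\texttt1\}^{2m}$ there is exactly one such block that ends with $bb'$ in the registers. We denote it by $B(a,b,b')$, and there are no other blocks. The word $b$ stays in the registers throughout, at a place given by the time. So each single step of $B(a,b,b')$ determines $b$.

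Let $G(D,w)$ be the digraph of $\Pi(D,w)$. To make it definite, we compute each $\rd y$ as follows. We replace $\beta$ by its approximation to within $2^{-m-6k}$, which turns $y$ into a number $y'$ with $|y-y'|<\frac12$, and we take $\lfloor y'-\frac52\rfloor$. Put $L_n=Tp$. This number depends only on $n$. It satisfies the bounds of Theorem~\ref{thm:tower}, because $X\le p\le2X$.

\begin{lemma}\label{lem:sim}
Items \ref{t:safe} to \ref{t:count} of Theorem~\ref{thm:tower} hold with $G(D,w)$ and $H(D,w)$ in place of $G_w$ and $H_w$, for a constant $C$ independent of $D$ and $w$.
\end{lemma}

\begin{proof}
We write $G$, $H$ and $L$ for $G(D,w)$, $H(D,w)$ and $L_n$.

\ref{t:safe} Three consecutive vertices of a trunk form a safe walk. Let $a_1\cdots a_r$ be a safe walk on $H$ with $r\ge3$, and consider the run
\[
\rho=B(a_1,a_2,a_3)B(a_2,a_3,a_4)\cdots B(a_{r-2},a_{r-1},a_r).
\]
Equal steps have equal times, so a repetition in $\rho$ has period $qT$ for some integer $q$. Say that its excess is $e$ and that its first copy meets $e'$ blocks. Each of these blocks shares a step with the block $q$ places later, so the two have the same middle argument. Hence $a_1\cdots a_r$ has a repetition with period $q$ and excess $e'$, and $e+2\le(e'+2)T\le\eps qT$. Thus $\rho$ is safe. By Proposition~\ref{prop:safe}, $h(\rho)$ is a safe walk. It has length $(r-2)L$, and it determines $a_1\cdots a_r$.

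\ref{t:decode} Take a loose walk on $G$, finite or infinite, and let $\rho$ be the run given by Proposition~\ref{prop:loose}. Every step of time $T-1$ has target $(0,c_0)$. So after a prefix of at most $T$ steps, $\rho$ consists of blocks
\[
B(a_1,a_2,a_3)B(a_2,a_3,a_4)\cdots,
\]
followed in the finite case by fewer than $T$ steps. If there are $r\ge1$ blocks, then $a_1\cdots a_{r+1}$ is a walk on $H$. In the infinite case we obtain an infinite walk $a_1a_2\cdots$, which is computable from the given one.

A repetition in this walk with period $q$ and excess $e\ge3$ gives $e-2$ consecutive blocks that occur again $q$ blocks later. So the walk on $G$ has a repetition with period $qL$ and excess $(e-2)L$. It follows that $(e-2)L\le\eps qL+3$, and hence $e\le\eps q+3$. Thus the walk on $H$ is loose.

\ref{t:sharp} An infinite loose walk contains three consecutive rounds. The trunks of the first and the third form a repetition with period $2p\ge n$ and excess $z\ge2\eps p-4$.

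\ref{t:count} Decompose a loose walk of length at most $N$ as above. By Proposition~\ref{prop:loose}, there are $L^{O(1)}$ choices for $x'$ and $x''$. At most one instruction applies to a given state and given register contents. So a run of at most $T$ steps is determined by its length, its first step, and the values brought in by at most two shifts. This leaves $L^{O(1)}$ choices for the parts of $\rho$ before and after the blocks. If there are $r\ge1$ blocks, then they are determined by $a_{r+2}$, for which there are $2^{2m}\le L^2$ choices, and by the loose walk $a_1\cdots a_{r+1}$. Its length satisfies $2\le r+1\le2r\le2N/L$. The bound follows.
\end{proof}

\subsection{Closing the recursion}

For large $n=|w|$, we have
\[
m_{n+1}+7\bigl(2(n+1)^2+1\bigr)\le2m_n-2.
\]
So the names of the vertices of $G(D,w\texttt0)$, $G(D,w\texttt1)$ and $J_w$ can be padded to exactly $2m_n-2$ bits. We put \texttt{00}, \texttt{01} and \texttt{10}, respectively, in front of them. All these vertices now have distinct names in $\{\texttt0,\texttt1\}^{2m_n}$.

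Let $U$ be a machine that accepts $\langle D,w\rangle ab$, for large $n=|w|$ and $|a|=|b|=2m_n$, exactly when there is an arc from $a$ to $b$ in $J_w$ or in some $G(D,wi)$ with $wi\in\TT$. This definition is not circular, since $D$ is part of the input.

We claim that $U$ can be chosen to use logarithmic work space on these inputs. Their length is at least $4m_n$, so space $O(n)$ is logarithmic. This is enough to compute $m_n$ and $m_{n+1}$, to decide whether $wi\in\TT$, and to find the type of $J_w$. The integers that occur in the definition of $G(D,wi)$ have $O(m_n)$ bits. Deciding whether $a$ and $b$ name vertices joined by an arc takes a bounded number of the following operations.
\begin{itemize}
\item Approximating $\beta$ to $O(m_n)$ binary digits.
\item Adding, subtracting, multiplying or comparing integers with $O(m_n)$ bits, or extracting some of their bits. The numbers that we reduce modulo $\lambda$ are less than $3\lambda$, so no division is needed.
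\item Deciding whether a number is an instruction of $\Pi(D,wi)$, and finding its source, target and action. This amounts to checking the syntax of a configuration and computing one move of the machine described by $D$.
\end{itemize}
Each of these can be done in logarithmic space, the first by our assumption on $\beta$. Functions computable in logarithmic space are closed under composition \citep[see][]{HU79}. This proves the claim.

Now let $D$ be the description of $U$ itself, and put $G_w=G(D,w)$. The inputs $\langle D,w\rangle ab$ have length $2^{O(n)}$. So on these inputs, the configurations of $U$ have $O(n)$ bits, and $U$ halts within $2^{O(n)}$ steps. Hence there is an $n_0$ such that, for $n\ge n_0$, all these configurations are small and $U$ halts within $T-4$ steps. For such $n$, the digraph $H(D,w)$ is $H_w$ together with some isolated vertices, which lie on no walk of length at least $2$. Theorem~\ref{thm:tower} now follows from Lemma~\ref{lem:sim}.\qed

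\section{Fixed alphabets and long repetitions}\label{sec:fixed}

The digraphs of Theorem~\ref{thm:main} have many vertices. We can fix the alphabet by forbidding longer factors. Let $s=\lfloor1/\eps\rfloor+2$, so that $\frac s{s-1}<\beta$. For $\beta=\frac{19}{18}$, we have $4s=80$.

\begin{theorem}\label{thm:fixed}
The following problems are undecidable.
\begin{enumerate}[label=\normalfont(\alph*)]
\item Given a finite set $\FF$ of binary words and an integer $\ell$, is there an infinite binary word that avoids $\FF$ and has no repetition with period at least $\ell$ and exponent greater than $\beta$?
\item Given a finite set $\FF$ of words over a fixed alphabet of $4s$ letters, is there an infinite $\beta^+$-free word over this alphabet that avoids $\FF$?
\end{enumerate}
\end{theorem}

\begin{proof}
Let $G$ be a digraph given by Theorem~\ref{thm:main}. Either $G$ has an infinite safe walk or it has no infinite $\beta^+$-free walk, and no algorithm tells which.

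(a) Fix an even integer $R\ge4/\eps$. For every vertex $a$ and every $i$ with $0\le i<R$, choose a \emph{codeword} $c(a,i)\in\texttt{110}\{\texttt{00},\texttt{10}\}^*$, so that the codewords are distinct and have a common length $r$. Put $L=Rr$ and $\ell=L/2$, and define the $L$-uniform morphism
\[
g(a)=c(a,0)c(a,1)\cdots c(a,R-1).
\]
In a product of codewords, \texttt{11} occurs only at the start of a codeword. So an occurrence of $c(a,i)$ in an image under $g$ can only be at position $ir$ of an image $g(a)$. Let $\FF$ be the set of words of length $2r$ that occur in no word $g(ab)$ with $ab$ an arc of $G$.

An infinite word avoiding $\FF$ contains a codeword. In such a word, $c(a,i)$ is followed by $c(a,i+1)$ if $i<R-1$, and by $c(b,0)$ for some arc $ab$ if $i=R-1$. So the word has a suffix $g(\mathbf x)$, where $\mathbf x$ is an infinite walk on $G$. If $\mathbf x$ is not $\beta^+$-free, then $g(\mathbf x)$ has a repetition with period at least $L$ and exponent greater than $\beta$.

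Conversely, let $\mathbf x$ be an infinite safe walk. Then $g(\mathbf x)$ avoids $\FF$. Consider a repetition in $g(\mathbf x)$ with period $q\ge\ell$ and excess $e$. If $e<2r$, then $e<\eps\ell\le\eps q$. Otherwise the copies contain a codeword, so $L$ divides $q$. Let $e'\ge1$ be the number of images of letters of $\mathbf x$ that share a whole codeword with the first copy. Then $\mathbf x$ has a repetition with period $q/L$ and excess $e'$, and
\[
e\le e'L+2r\le(e'+1)L<\eps q.
\]
So the answer for $(\FF,\ell)$ is positive exactly when $G$ has an infinite safe walk.

(b) By Dejean's theorem, there is a $\beta$-free word $V$ of length $\ell$ over $s$ letters. Let $V'$ be a copy of $V$ over $s$ new letters. We pair the letters of $g(a)$ with those of $VV'$. This gives an $L$-uniform morphism $\hat g$ into an alphabet of $4s$ letters, and we define $\FF$ from $\hat g$ as above. The arguments of (a) still apply, so it remains to consider the repetitions with period $q<\ell$. Two equal letters of $(VV')^\omega$ at distance less than $\ell$ lie in the same occurrence of $V$ or $V'$. So such a repetition projects to a repetition inside $V$ or $V'$, and its exponent is less than $\beta$.
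\end{proof}

The bound $\frac{19}{18}$ comes from the need to fit a trunk and eight traversals into one round, and we do not expect it to be optimal. Our method does not reach square-free words, or ternary words with a bound on the exponents of all repetitions. We do not know whether the problem is decidable in those cases.

\begin{thebibliography}{99}

\bibitem[Badkobeh and Ochem(2023)]{BO23}
G.~Badkobeh and P.~Ochem. More characterizations of morphic words. arXiv:2312.10757, 2023.

\bibitem[Berger(1966)]{Berger66}
R.~Berger. The undecidability of the domino problem. \emph{Mem. Amer. Math. Soc.}, 66, 1966.

\bibitem[Carpi(2007)]{Carpi07}
A.~Carpi. On Dejean's conjecture over large alphabets. \emph{Theoret. Comput. Sci.}, 385:137--151, 2007.

\bibitem[Currie(1991)]{Currie91}
J.~D. Currie. Which graphs allow infinite nonrepetitive walks? \emph{Discrete Math.}, 87:249--260, 1991.

\bibitem[Currie and Rampersad(2011)]{CR11}
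J.~D. Currie and N.~Rampersad. A proof of Dejean's conjecture. \emph{Math. Comp.}, 80:1063--1070, 2011.

\bibitem[Currie and Rampersad(2016)]{CR16}
J.~D. Currie and N.~Rampersad. Growth rate of binary words avoiding $xxx^R$. \emph{Theoret. Comput. Sci.}, 609:456--468, 2016.

\bibitem[Dejean(1972)]{Dejean72}
F.~Dejean. Sur un th\'eor\`eme de Thue. \emph{J. Combin. Theory Ser. A}, 13:90--99, 1972.

\bibitem[Durand et~al.(2012)]{DRS12}
B.~Durand, A.~Romashchenko, and A.~Shen. Fixed-point tile sets and their applications. \emph{J. Comput. System Sci.}, 78:731--764, 2012.

\bibitem[Dvo\v{r}\'akov\'a et~al.(2024)]{DOO24}
L.~Dvo\v{r}\'akov\'a, P.~Ochem, and D.~Opo\v{c}ensk\'a. Critical exponent of binary words with few distinct palindromes. \emph{Electron. J. Combin.}, 31(2), 2024.

\bibitem[Dvo\v{r}\'akov\'a et~al.(2026)]{DMO26}
L.~Dvo\v{r}\'akov\'a, L.~Mol, and P.~Ochem. Critical exponent of ternary words with few distinct palindromes. \emph{Discrete Math. Theor. Comput. Sci.}, 28(2), \#22, 2026.

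\bibitem[Harju(2011)]{Harju11}
T.~Harju. Square-free walks on labelled graphs. arXiv:1106.4106, 2011.

\bibitem[Hopcroft and Ullman(1979)]{HU79}
J.~E. Hopcroft and J.~D. Ullman. \emph{Introduction to Automata Theory, Languages, and Computation}. Addison-Wesley, 1979.

\bibitem[Ilie et~al.(2005)]{IOS05}
L.~Ilie, P.~Ochem, and J.~Shallit. A generalization of repetition threshold. \emph{Theoret. Comput. Sci.}, 345:359--369, 2005.

\bibitem[Mousavi and Shallit(2013)]{MS13}
H.~Mousavi and J.~Shallit. Shortest repetition-free words accepted by automata. arXiv:1304.2959, 2013.

\bibitem[Myers(1974)]{Myers74}
D.~Myers. Nonrecursive tilings of the plane. II. \emph{J. Symbolic Logic}, 39:286--294, 1974.

\bibitem[Rao(2011)]{Rao11}
M.~Rao. Last cases of Dejean's conjecture. \emph{Theoret. Comput. Sci.}, 412:3010--3018, 2011.

\bibitem[Thue(1906)]{Thue06}
A.~Thue. \"Uber unendliche Zeichenreihen. \emph{Norske Vid. Selsk. Skr. I. Mat.-Nat. Kl.}, 7:1--22, 1906.

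\end{thebibliography}

\end{document}
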